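\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\GSp}{GSp}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

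\title[Jacobians with definite QM: a short proof]{Jacobians with definite quaternionic multiplication: a short proof of a theorem of Cantoral-Farf\'an, Lombardo, and Voight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each even genus $g\geq 4$, Cantoral-Farf\'an, Lombardo, and Voight found a family of hyperelliptic Jacobians over $\Q$ whose typical member has endomorphism field $\Q(i)$, has connected monodromy field $\Q(\zeta_8)$, and satisfies the Hodge, Tate, and Mumford--Tate conjectures. We give a short proof of their theorem, uniform in $g$ and free of machine computation. The monodromy group is found by moving a single branch point. The exceptional Hodge classes come from four explicit cycles, on each of which the ratio of two holomorphic forms is a primitive eighth root of unity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
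\tableofcontents

\section{Introduction}

\subsection{Motivation}

Let $A$ be an abelian variety over a number field $K\subset\CC$, and let $A^{\al}$ be its base change to the algebraic closure of $K$. The absolute Galois group $\Gal_K$ acts on $\End A^{\al}$, and the kernel of this action cuts out the \textsf{endomorphism field} $K(\End A)$. It also acts on the rational $\ell$-adic Tate module, and the Zariski closure $G_\ell$ of its image is the \textsf{$\ell$-adic monodromy group}. The preimage in $\Gal_K$ of the identity component $G_\ell^0$ cuts out the \textsf{connected monodromy field} $K(\varepsilon_A)$, which Serre showed to be independent of $\ell$.

The second field contains the first. A difference between them reflects Tate classes on powers of $A$ that are not generated by divisors. Such classes are also the obstacle to proving the Hodge and Tate conjectures, so examples in which they can be completely understood are valuable.

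\subsection{Results}

Fix an even integer $g=2n\geq4$ and put $d=n-1$. For $a=(a_1,\dots,a_d)$, set
\begin{equation}\label{eq:family}
f_a(x)=x(x^4-1)\Bigl(x^{2g-4}+1+\sum_{j=1}^d a_j\bigl(x^{2g-4-2j}+x^{2j}\bigr)\Bigr).
\end{equation}
Let $U\subset\Aff^d_\Q$ be the open set where $f_a$ is separable. For $a$ in $U$, the equation $y^2=f_a(x)$ defines a smooth projective curve $C_a$ of genus $g$, with Jacobian $A_a$. Let $\calO$ be the Lipschitz order in the quaternion algebra $(-1,-1\,|\,\Q)$, that is, the $\Z$-span of the quaternion group $Q_8$. We reprove the following result.

\begin{theorem}[{Cantoral-Farf\'an--Lombardo--Voight \cite[Theorem 1.2.4]{CLV}}]\label{thm:main}
There is a set $X\subseteq U(\Q)$, of density $1$ in $\Q^d$ with respect to height, such that $A=A_a$ has the following properties whenever $a\in X$:
\begin{enumerate}
\item[(i)] $\End A^{\al}=\calO$;
\item[(ii)] $\Q(\End A)=\Q(i)$;
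\item[(iii)] $\Q(\varepsilon_A)=\Q(\zeta_8)$;
\item[(iv)] the Hodge, Tate, and Mumford--Tate conjectures hold for $A$ and all its powers;
\item[(v)] $\MT(A)$ is a $\Q$-form of $\GSO_g$.
\end{enumerate}
Infinitely many geometric isogeny classes occur among the $A_a$ with $a\in X$.
\end{theorem}

The assertion about powers is taken from \cite[Theorem 5.3.1]{CLV}. By (i), these Jacobians are geometrically simple, so \cite[Theorem 1.2.1]{CLV} follows too. Our set $X$ has thin complement.

\subsection{Context and discussion}

The original proof finds the generic monodromy group by induction from genera $g-2$ and $g-4$, using two stable degenerations. Its base cases rest on computer calculations and on known cases of the Mumford--Tate conjecture. Algebraic classes are supplied by a theorem of Schoen \cite{Schoen}, and their field of definition by a separate computation in a function field. The last assertion uses isogeny estimates. The proof below needs none of these steps.

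Three recent papers are close to this subject.
\begin{itemize}
\item Mauri \cite{Mauri} extends the induction of \cite{CLV} to compute endomorphism algebras for generalized quaternion groups, treating the base cases by complex multiplication.
\item Patel--Zhang \cite{PZ} rederive Schoen's cycles for \'etale covers from geometric class field theory. The covers needed here are ramified.
\item Fit\'e--Pedret \cite{FP} study Jacobians of the curves $y^2=xh(x^2)$ that appear in Section~\ref{sec:classes}. Corollary~\ref{cor:field} may overlap with their work, and we claim no priority for it.
\end{itemize}

\subsection{Strategy of proof}

There are two independent steps. The first (Theorem~\ref{thm:monodromy}) shows that the Zariski closure of the topological monodromy group contains $\SO_g$. Moving one branch point of $C_a\to C_a/Q_8$ around another produces a quarter turn in a plane, and a trace computation for two such planes produces enough of the Lie algebra. Moving branch points is a classical method: see A'Campo \cite{ACampo}, Katz \cite{Katz}, and Hall \cite{Hall}, and see Filip--Forni--Matheus \cite{FFM} for other quaternionic covers with orthogonal monodromy.

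The second step (Theorem~\ref{thm:cycle}) attaches to each root $\lambda$ of $\lambda^4=-1$ an $n$-dimensional cycle $Z_\lambda$ on $A_a$, on which two fixed holomorphic $n$-forms satisfy $\eta=(-1)^n\lambda\omega$. By positivity, $\eta\wedge\overline\omega$ has nonzero integral over $Z_\lambda$, so the Weil classes are algebraic. The same identity recovers $\lambda$ from the class of $Z_\lambda$, which explains the field $\Q(\zeta_8)$.

The idea of lifting a half-dimensional family of divisors from $\PP^1$ is Schoen's \cite{Schoen}; we use a different family and a different test for nonvanishing. For the link between special Hodge classes and subvarieties on which a holomorphic form vanishes, compare Bogomolov--Tschinkel \cite{BT} and Amerik--Campana \cite[\S5]{AC}. From \cite{CLV} we keep the ideas of bounding $\Q(\varepsilon_A)$ below by the field of definition of a cycle class and above by the component group of $\GO_g$, and of excluding the Hurwitz order. The specialization argument is Serre's (see also Noot \cite{Noot}), and the passage from Weil classes to all Hodge classes follows Abdulali \cite{Abdulali}. We give these arguments in full.

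\subsection{Organization}

Section~\ref{sec:prelim} lists the general results that we quote. Sections~\ref{sec:curves} and~\ref{sec:classes} carry out the two steps, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

In this section we recall standard material, none of it specific to the family \eqref{eq:family}.

\subsection{Mumford--Tate and monodromy groups}\label{ss:groups}

Let $A$ be a polarized abelian variety over a number field $K\subset\CC$. Put $V=H_1(A(\CC),\Q)$, and identify $V_{\Q_\ell}$ with the rational Tate module. The Mumford--Tate group $\MT(A)\leq\GSp(V)$ is connected and contains the scalars. Homomorphisms between powers of $A^{\al}$, tensored with $\Q$, are the $\MT(A)$-equivariant maps between the corresponding powers of $V$. The group $\Gal_K$ acts through $\GSp(V_{\Q_\ell})$, with multiplier the cyclotomic character.

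Let $\GSp(V)$ act on $H^{2p}(A^m,\Q)(p)$, using the multiplier for the twist. The Hodge classes are the invariants of $\MT(A)$. With $\Q_\ell$-coefficients, the Tate classes, meaning those fixed by an open subgroup of $\Gal_K$, are the invariants of $G_\ell^0$. In particular, $\Gal_{K(\varepsilon_A)}$ fixes the class of every algebraic cycle on $A^{\al}$.

\begin{theorem}\label{thm:quoted}
With this notation:
\begin{enumerate}
\item[(a)] \textup{(Deligne \cite[Proposition 2.9, Theorem 2.11]{Deligne})} $G_\ell^0\leq\MT(A)_{\Q_\ell}$ for every $\ell$.
\item[(b)] \textup{(Larsen--Pink \cite[Theorem 4.3]{LP})} If equality holds for one $\ell$, it holds for every $\ell$.
\end{enumerate}
\end{theorem}

Equality is the Mumford--Tate conjecture. It passes to $A^m$, on which both groups act diagonally. It implies that the Hodge classes span the Tate classes, so that the Tate conjecture for $A^m$ follows from the Hodge conjecture for $A^m$.

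\subsection{Specialization}

We use thin sets in the sense of Serre \cite[\S9.1]{Serre}. Proper closed subvarieties give thin sets, and finite unions of thin sets are thin. A thin subset of $\Q^d\subset\PP^d(\Q)$ has density $0$ with respect to height \cite[\S13.1]{Serre}.

\begin{lemma}[{Serre \cite[\S10.6]{Serre}}]\label{lem:hilbert}
Let $\mathcal B$ be an abelian scheme over a nonempty open $U\subseteq\Aff^d_\Q$. For $a\in U(\Q)$ outside a thin set, the image of $\Gal_\Q$ acting on the $2$-adic Tate module of $\mathcal B_a$ contains the image of $\pi_1(U(\CC),a)$.
\end{lemma}

\begin{proof}
The image $\Pi$ of the \'etale fundamental group of $U$ contains that of the topological one. It is a compact $2$-adic Lie group, so its Frattini subgroup $\Phi$ is open. By Hilbert's irreducibility theorem, for $a$ outside a thin set the image of $\Gal_\Q$ surjects onto $\Pi/\Phi$. It then equals $\Pi$.
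\end{proof}

\subsection{Orthogonal invariants}

We also need the first fundamental theorem of invariant theory.

\begin{theorem}[{Weyl \cite[Theorem 2.9.A]{Weyl}}]\label{thm:weyl}
Let $W$ be a nondegenerate complex quadratic space of dimension $g$. The $\SO(W)$-invariants in the tensor powers of $W$ are spanned by tensor products, with factors permuted, of copies of the inverse form in $W^{\otimes2}$ and of a nonzero alternating tensor in $W^{\otimes g}$.
\end{theorem}

\section{Curves with an action of \texorpdfstring{$Q_8$}{Q8}}\label{sec:curves}

In this section we work over $\CC$ and compute the topological monodromy of the family.

\subsection{Setup}\label{ss:setup}

The last factor in \eqref{eq:family} is the general monic palindromic polynomial of degree $2d$ in $x^2$. We may therefore write
\[
f_a(x)=x(x^4-1)\prod_{j=1}^d(x^4-u_jx^2+1).
\]
This identifies $U(\CC)$ with the space of $d$-element subsets $\{u_1,\dots,u_d\}$ of $\CC\smallsetminus\{\pm2\}$.

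Fix $a\in U(\CC)$ and put $C=C_a$. The automorphisms
\[
\alpha(x,y)=(-x,iy),\qquad \beta(x,y)=(1/x,\,iy/x^{g+1})
\]
generate a group $Q_8$ whose central involution is the hyperelliptic involution $\iota$. The quotient map is $u=x^2+x^{-2}\colon C\to\PP^1$, with branch points $\infty$, $2$, $-2$, and the $u_j$. The points above them have stabilizers $\langle\alpha\rangle$, $\langle\beta\rangle$, $\langle\alpha\beta\rangle$, and $\langle\iota\rangle$, respectively.

Let $V=H_1(C,\Q)$, with intersection form $v\cdot w$. The group $Q_8$ preserves this form, and $\iota$ acts as $-1$. Let $W\subset V_\CC$ be the $i$-eigenspace of $\alpha$. Then $\beta W$ is the $(-i)$-eigenspace, and $V_\CC=W\oplus\beta W$ is a sum of two isotropic subspaces of dimension $g$. Hence
\[
b(v,w)=v\cdot\beta w
\]
is a nondegenerate form on $W$. It is symmetric, because $w\cdot\beta v=\beta w\cdot\beta^2v=v\cdot\beta w$.

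Let $L$ be the centralizer of $Q_8$ in $\GSp(V)$, an algebraic group over $\Q$. A linear automorphism of $W$ has a unique extension to $V_\CC$ commuting with $Q_8$, so restriction gives
\begin{equation}\label{eq:L}
L_\CC\simeq\GO(W,b),\qquad V_\CC\simeq W^{\oplus2}\ \text{ as representations of }L_\CC.
\end{equation}
As $g$ is even, $L_\CC$ has two components, and $L^0_\CC=\GSO(W)=\mathbb G_m\cdot\SO(W)$.

Let $\Gamma$ be the image of $\pi_1(U(\CC),a)$ acting on $V$. It commutes with $Q_8$ and preserves the intersection form, so $\Gamma\leq\mathrm O(W)$.

\begin{theorem}\label{thm:monodromy}
The Zariski closure of $\Gamma$ in $\mathrm O(W)$ contains $\SO(W)$.
\end{theorem}

The proof takes up the rest of the section.

\subsection{Homology}

By an \textsf{arc} we mean a smooth simple path $\delta$ in the $u$-sphere from $u_1$ to either $\infty$ or $2$, meeting no other branch point. Let $e$ be one of its eight lifts to $C$. Both ends of $e$ are fixed by $\iota$, so $c=e-\iota e$ is a simple closed curve. Let $V_\delta\subseteq V$ be the span of $c,\alpha c,\beta c,\alpha\beta c$. It is stable under $Q_8$ and independent of $e$.

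If two curves of the form $e-\iota e$ meet only in one common endpoint, their intersection number is $\pm1$. Indeed, $\iota$ is a half turn about that point, so the curves cross there.

\begin{lemma}\label{lem:onearc}
The subspace $V_\delta$ is nondegenerate of dimension $4$. There is $r\in\pm\Gamma$ with $r=1$ on $V_\delta^\perp$ and $r^2=-1$ on $V_\delta$.
\end{lemma}

\begin{proof}
Suppose that $\delta$ ends at $\infty$; in the other case, exchange $\alpha$ and $\beta$. Each of the four points above $u_1$ lies on just one of the four curves. At one of the two points above $\infty$ the curve $c$ crosses $\alpha c$, and at the other $\beta c$ crosses $\alpha\beta c$. There are no further intersections. So the preimage of a thin closed disc $D$ around $\delta$ consists of two one-holed tori. Their homology is $V_\delta$, and $V_\delta^\perp$ is spanned by cycles outside them.

Regard $D$ as a round disc centred at $\infty$. Rotate it through a full turn, damping the motion to the identity across a collar just outside $D$. This isotopy carries $u_1$ around a loop and fixes the other branch points, so it defines a loop in $U(\CC)$. Lifting the isotopy, we see that the monodromy along this loop is induced by a homeomorphism $R$ of $C$ that commutes with $Q_8$ and covers the Dehn twist in the collar. Away from the preimage of the collar, $R$ is locally given by elements of $Q_8$.

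The region beyond the collar has connected preimage, since the stabilizers above $2$ and $-2$ generate $Q_8$. On this preimage $R$ is therefore a single element of $Q_8$, necessarily central. Composing with $\iota$ if needed, we may assume that it is the identity. Then $R$ moves each point above $\partial D$ along the lift of one turn around $\partial D$. The boundary of each torus is a connected fourfold cover of $\partial D$, so $R$ acts on each torus by an element of order $4$ in $Q_8$. Thus $R^2=\iota$ on both tori, and we take $r=R_*$.
\end{proof}

\begin{lemma}\label{lem:twoarcs}
Let $\delta$ and $\delta'$ be arcs ending at $\infty$ and $2$, respectively, and meeting only at $u_1$. Let $\pi$ and $\pi'$ be the orthogonal projections onto $V_\delta$ and $V_{\delta'}$. Then $(\pi\pi')^2=-1$ on $V_\delta$.
\end{lemma}

\begin{proof}
Form $c$ and $c'$ from lifts that start at the same point. Then
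\begin{equation}\label{eq:intersections}
c'\cdot c=\pm1,\qquad c'\cdot\alpha c=c'\cdot\beta c=c'\cdot\alpha\beta c=0.
\end{equation}
Up to sign, $\alpha c$ has the same four intersection numbers as $c'$, so $\pi c'=\pm\alpha c$. Likewise $\pi'c=\pm\beta c'$. Both projections commute with $Q_8$, so $\pi\pi'c=\pm\beta\alpha c$ and $(\pi\pi')^2c=(\beta\alpha)^2c=-c$. The $Q_8$-translates of $c$ span $V_\delta$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:span}
There are an arc $\delta$ ending at $\infty$ and arcs $\delta_1,\dots,\delta_d$ ending at $2$, each meeting $\delta$ only at $u_1$, such that $V=V_\delta+V_{\delta_1}+\dots+V_{\delta_d}$.
\end{lemma}

\begin{proof}
After a diffeomorphism of the sphere, $u_1$ and $2$ are the poles and the other branch points lie on the equator. Choose meridians $\delta_1,\dots,\delta_d$ missing those points, so that each of the $d$ complementary regions contains exactly one of $-2,u_2,\dots,u_d$. Let $\delta$ run along a meridian from $u_1$ to $\infty$.

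The complement of these $d+1$ arcs is a disjoint union of open discs, each containing one branch point. Its preimage in $C$ is thus a disjoint union of open discs too. So every class in $V$ is represented by a cycle $\xi$ that is a linear combination of lifts of the arcs. Since $\iota=-1$ on $V$, it is also represented by $(\xi-\iota\xi)/2$, a combination of the curves $e-\iota e$.
\end{proof}

\subsection{Generic monodromy}

Identify $\mathfrak{so}(W)$ with $\ext^2W$ by $(v\wedge w)(\xi)=b(w,\xi)v-b(v,\xi)w$. Let $\frakg\subseteq\ext^2W$ be the Lie algebra of the Zariski closure of $\pm\Gamma$. It is stable under $\pm\Gamma$.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:monodromy}}]
Take $\delta,\delta'$ as in Lemma~\ref{lem:twoarcs}, and let $r,r'$ be the elements given by Lemma~\ref{lem:onearc}. On $W$, the maps $\pi,\pi'$ are the $b$-orthogonal projections onto the nondegenerate planes
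\[
P=W\cap(V_\delta)_\CC,\qquad P'=W\cap(V_{\delta'})_\CC.
\]
We first show that
\begin{equation}\label{eq:claim}
P\wedge(1-\pi)P'\subseteq\frakg.
\end{equation}

The operator $\pi\pi'$ on $V_\delta$ is rational with square $-1$, so both $i$ and $-i$ are eigenvalues. Since $(V_\delta)_\CC=P\oplus\beta P$, both occur on $P$. As $\pi\pi'$ is self-adjoint on $P$, there is an orthonormal basis $p_+,p_-$ of $P$ with $\pi\pi'p_\pm=\pm ip_\pm$. The vectors $q_\pm=\pi'p_\pm$ satisfy
\[
b(p_\pm,q_\pm)=b(q_\pm,q_\pm)=\pm i,\qquad b(p_\pm,q_\mp)=b(q_+,q_-)=0.
\]
So $q_+,q_-$ is a basis of $P'$, and the planes $T_\pm=\langle p_\pm,q_\pm\rangle$ are orthogonal to each other. They are nondegenerate, with Gram determinants $1\pm i$.

The elements $r^2=1-2\pi$ and $r'^2=1-2\pi'$ act as reflections on each $T_\pm$, and trivially on $(T_+\oplus T_-)^\perp$. Their product lies in the torus $\SO(T_+)\times\SO(T_-)$, and its trace on $T_\pm$ is
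\[
\operatorname{tr}(1-2\pi-2\pi'+4\pi\pi'\mid T_\pm)=-2\pm4i.
\]
Call its eigenvalues there $\mu_\pm$ and $\mu_\pm^{-1}$. They are not roots of unity, since the trace is not real. Their quadratic equation has discriminant $-16(1\pm i)$, and none of $1+i$, $1-i$, $2$ is a square in $\Q(i)$. Hence some Galois automorphism fixes $\mu_+$ and inverts $\mu_-$. A relation $\mu_+^k\mu_-^l=1$ thus gives $\mu_+^{2k}=\mu_-^{2l}=1$, and so $k=l=0$. It follows that $r^2r'^2$ generates a Zariski dense subgroup of the torus. Therefore
\[
p_\pm\wedge(1-\pi)q_\pm=p_\pm\wedge q_\pm\in\frakg.
\]

Now apply $r$, which fixes $(1-\pi)q_\pm\in P^\perp$. For $p\in P$ we have $b(p,rp)=b(rp,r^2p)=-b(p,rp)$, so $rp$ is orthogonal to $p$. Thus $r$ exchanges the lines $\CC p_+$ and $\CC p_-$, and $p_\mp\wedge(1-\pi)q_\pm\in\frakg$ as well. This proves \eqref{eq:claim}.

Finally, take $\delta$ as in Lemma~\ref{lem:span} and let $\delta'$ run through $\delta_1,\dots,\delta_d$. By that lemma the spaces $(1-\pi)P'$ span $P^\perp$, so $P\wedge P^\perp\subseteq\frakg$. If $b(p,p)=1$ and $v,w$ are orthogonal to $p$, then $[p\wedge v,p\wedge w]=-v\wedge w$. Since $g\geq4$, both $P$ and $P^\perp$ contain such a vector $p$. So $\frakg$ also contains $\ext^2P^\perp$ and $\ext^2P$, and $\frakg=\ext^2W$.
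\end{proof}

\section{Algebraic classes}\label{sec:classes}

In this section only the automorphism $\alpha(x,y)=(-x,iy)$ plays a role. Let $K\subset\CC$ be a number field, and let $h\in K[t]$ be monic and separable of degree $g=2n$, with $h(0)\neq0$. Let $A$ be the Jacobian of the genus $g$ curve
\[
C\colon y^2=xh(x^2).
\]
Every $C_a$ with $a\in U(\Q)$ has this form, with $K=\Q$ and $h(0)=-1$.

\subsection{Four cycles}

The differentials $\omega_j=x^{2j}\,\dd x/y$ and $\eta_j=x^{2j+1}\,\dd x/y$, for $0\leq j<n$, form a basis of the holomorphic $1$-forms on $C$. We view them as invariant forms on $A$ and put
\[
\omega=\omega_0\wedge\dots\wedge\omega_{n-1},\qquad
\eta=\eta_0\wedge\dots\wedge\eta_{n-1}.
\]

\begin{theorem}\label{thm:cycle}
There are $n$-dimensional cycles $Z_\lambda$ on $A^{\al}$, indexed by the roots of $\lambda^4=h(0)$, such that $\sigma Z_\lambda=Z_{\sigma\lambda}$ for all $\sigma\in\Gal_K$ and
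\begin{equation}\label{eq:periods}
\int_{Z_\lambda}\eta\wedge\overline\omega=(-1)^n\lambda\int_{Z_\lambda}\omega\wedge\overline\omega\neq0.
\end{equation}
\end{theorem}

\begin{proof}
Identify $\Aff^n$ with the space of polynomials $z(t)=z_0+\dots+z_{n-1}t^{n-1}$. For every $z$, the polynomial
\[
F(t)=h(t)-tz(t)^2
\]
is monic of degree $g$ with constant term $h(0)$. Let $S_\lambda$ be the variety of pairs $(z,s)\in\Aff^n\times\Aff^g$ such that $F$ is separable and
\[
F(t)=\prod_{k=1}^g(t-s_k^4),\qquad s_1\cdots s_g=\lambda.
\]
The first equation forces $(s_1\cdots s_g)^4=h(0)\neq0$. It defines a finite \'etale cover of an open subset of $\Aff^n$ containing $z=0$, and the second equation selects a union of components. So $S_\lambda$ is smooth, with local coordinates $z_0,\dots,z_{n-1}$. Put
\[
t_k=s_k^4,\qquad x_k=s_k^2,\qquad y_k=s_k^3z(t_k).
\]
Since $h(t_k)=t_kz(t_k)^2$, the point $(x_k,y_k)$ lies on $C$. We obtain a morphism
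\[
\phi\colon S_\lambda\to A,\qquad (z,s)\mapsto\sum_{k=1}^g\bigl[(x_k,y_k)-\infty\bigr].
\]
Let $Z_\lambda$ be the sum of the $n$-dimensional geometric components of the Zariski closure of its image. Apart from $\lambda$, the construction is defined over $K$, so $\sigma Z_\lambda=Z_{\sigma\lambda}$.

We compute $\phi^*\omega$ and $\phi^*\eta$. Differentiating $F(t_k)=0$ gives $F'(t_k)\,\dd t_k=2t_kz(t_k)\sum_mt_k^m\,\dd z_m$. As $\dd t_k=2x_k\,\dd x_k$, we get
\[
\frac{\dd x_k}{y_k}=\frac{s_k^{-1}}{F'(t_k)}\sum_{m=0}^{n-1}t_k^m\,\dd z_m
\]
on the dense open set where $z$ is coprime to $h$. Hence, on all of $S_\lambda$,
\[
\phi^*\omega_j=\sum_m\Bigl(\sum_k\frac{s_k^{-1}t_k^{j+m}}{F'(t_k)}\Bigr)\dd z_m,\qquad
\phi^*\eta_j=\sum_m\Bigl(\sum_k\frac{s_k\,t_k^{j+m}}{F'(t_k)}\Bigr)\dd z_m.
\]
Let $I$ run through the $n$-element subsets of $\{1,\dots,g\}$. Write $w_I=\prod_{k\in I}w_k$ for any $g$-tuple $w$, let $\Delta_I$ be the Vandermonde determinant of $(t_k)_{k\in I}$, and put $R_I=\prod_{k\in I,\,l\notin I}(t_k-t_l)$. The Cauchy--Binet formula and the factorization of $F$ give
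\[
\det\Bigl(\sum_kw_kt_k^{j+m}\Bigr)_{0\leq j,m<n}=\sum_Iw_I\Delta_I^2,
\qquad
\prod_{k\in I}F'(t_k)=\kappa\,\Delta_I^2R_I,
\]
where $\kappa=(-1)^{n(n-1)/2}$. With $\dd z=\dd z_0\wedge\dots\wedge\dd z_{n-1}$, we conclude that
\[
\phi^*\omega=\kappa\sum_I\frac{s_I^{-1}}{R_I}\,\dd z,\qquad
\phi^*\eta=\kappa\sum_I\frac{s_I}{R_I}\,\dd z.
\]
Replacing $I$ by its complement turns $s_I$ into $\lambda s_I^{-1}$ and $R_I$ into $(-1)^nR_I$. Therefore
\begin{equation}\label{eq:proportional}
\phi^*\eta=(-1)^n\lambda\,\phi^*\omega.
\end{equation}

These forms are not identically zero. To see this, fix a point $(0,s)\in S_\lambda$ and let $N$ be the group of $g$-tuples $\nu$ of fourth roots of unity with product $1$. For $\nu\in N$, the point $(0,\nu s)$ lies in $S_\lambda$, and $\phi^*\eta$ takes there the value $\kappa\sum_I\nu_I(s_I/R_I)\,\dd z$. The characters $\nu\mapsto\nu_I$ of $N$ are distinct: if $k\in I\smallsetminus J$ and $l\in J\smallsetminus I$, take $\nu_k=i$, $\nu_l=-i$, and all other entries $1$. By linear independence of characters, one of these values is nonzero.

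Each component of $Z_\lambda$ is dominated by a component of $S_\lambda$, through a generically \'etale map. So $\eta=(-1)^n\lambda\omega$ on the smooth locus of $Z_\lambda$ by \eqref{eq:proportional}, which gives the equality in \eqref{eq:periods}. At a point where $\phi^*\omega\neq0$, the map $\phi$ has rank $n$. Hence $Z_\lambda$ has a component on which $\omega$ is not identically zero. As $i^{n^2}\omega\wedge\overline\omega$ is nonnegative on every component, its integral over $Z_\lambda$ is positive.
\end{proof}

\subsection{Field of definition and Weil classes}

The forms in \eqref{eq:periods} are closed, so both integrals depend only on the cohomology class $[Z_\lambda]$.

\begin{corollary}\label{cor:field}
The field $K(\varepsilon_A)$ contains every fourth root of $h(0)$.
\end{corollary}

\begin{proof}
Let $\sigma\in\Gal_{K(\varepsilon_A)}$. By \S\ref{ss:groups}, we have $[Z_{\sigma\lambda}]=\sigma[Z_\lambda]=[Z_\lambda]$ in $\ell$-adic cohomology. The Betti classes of $Z_{\sigma\lambda}$ and $Z_\lambda$ then agree as well, and \eqref{eq:periods} gives $\sigma\lambda=\lambda$.
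\end{proof}

Call a class in complex cohomology \textsf{algebraic} if it is a $\CC$-linear combination of cycle classes. Let $E_\pm\subset H^1(A(\CC),\CC)$ be the $(\pm i)$-eigenspace of $\alpha^*$. Since $\alpha^*\omega_j=i\omega_j$ and $\alpha^*\eta_j=-i\eta_j$, the forms $\omega_j,\overline\eta_j$ are a basis of $E_+$, and the forms $\eta_j,\overline\omega_j$ are a basis of $E_-$.

\begin{corollary}\label{cor:weil}
The line $\ext^gE_+\subset H^g(A(\CC),\CC)$ consists of algebraic classes.
\end{corollary}

\begin{proof}
We have $H^g(A(\CC),\CC)=\bigoplus_p\ext^pE_+\otimes\ext^{g-p}E_-$. Pullback by the endomorphism $2+\alpha$ preserves algebraic classes, and it acts on the summands by the distinct scalars $(2+i)^p(2-i)^{g-p}$. So every component of $[Z_\lambda]$ is algebraic. Only the component in $\ext^gE_+$ can have nonzero product with $\eta\wedge\overline\omega\in\ext^gE_-$. By \eqref{eq:periods}, this component is nonzero.
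\end{proof}

\section{Proof of main result}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. Apply Lemma~\ref{lem:hilbert} to the family of Jacobians $A_a$, and let $X$ be the complement in $U(\Q)$ of the resulting thin set. Then $X$ has density $1$. Fix $a\in X$, put $A=A_a$, and keep the notation of \S\ref{ss:setup}.

\subsection{The Mumford--Tate group}

The group $\MT(A)$ is connected and commutes with $Q_8$, so Theorem~\ref{thm:quoted}(a) gives
\[
G_2^0\leq\MT(A)_{\Q_2}\leq L^0_{\Q_2}.
\]
By the choice of $X$, the $2$-adic monodromy group $G_2$ contains $\Gamma$. By Theorem~\ref{thm:monodromy}, the Zariski closure of $\Gamma$ has dimension $\dim L-1$. The multiplier is trivial on $\Gamma$ but has infinite image on $G_2$, so $\dim G_2\geq\dim L$. Both inclusions are therefore equalities. By Theorem~\ref{thm:quoted}(b),
\begin{equation}\label{eq:MT}
\MT(A)=L^0\qquad\text{and}\qquad G_\ell^0=L^0_{\Q_\ell}\quad\text{for all }\ell.
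\end{equation}
This proves (v) and the Mumford--Tate conjecture.

\subsection{Endomorphisms and the connected monodromy field}

Since $W$ is irreducible under $\SO(W)$, it follows from \eqref{eq:L} and \eqref{eq:MT} that $(\End A^{\al})_\Q$ has dimension $4$. It is thus the quaternion algebra generated by $\alpha$ and $\beta$, and $\End A^{\al}$ is an order containing $\calO$.

Let $w=w_0+w_1\alpha+w_2\beta+w_3\alpha\beta$ lie in this order. The reduced traces of $w,\alpha w,\beta w,\alpha\beta w$ are integers, so $2w_k\in\Z$ for all $k$. The reduced norm $\sum w_k^2$ is an integer, so the $2w_k$ are all even or all odd. If they were odd, then $1+\alpha+\beta+\alpha\beta$ would be divisible by $2$ on $H_1(C,\Z)$. But \eqref{eq:intersections} gives
\[
c'\cdot(1+\alpha+\beta+\alpha\beta)c=\pm1.
\]
Hence $w\in\calO$, proving (i). The endomorphisms $\alpha,\beta$ are defined over $\Q(i)$, and complex conjugation sends $\alpha$ to $-\alpha$. This proves (ii).

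For each $\ell$, the group $\Gal_{\Q(i)}$ commutes with $Q_8$ and so acts through $L(\Q_\ell)$. In this group $G_\ell^0(\Q_\ell)=L^0(\Q_\ell)$ has index at most $2$, whence $[\Q(\varepsilon_A):\Q]\leq4$. Corollary~\ref{cor:field} with $h(0)=-1$ gives $\Q(\zeta_8)\subseteq\Q(\varepsilon_A)$, and (iii) follows.

\subsection{The Hodge and Tate conjectures}

By \eqref{eq:MT} and \S\ref{ss:groups}, the next statement completes the proof of (iv).

\begin{proposition}
For every $m\geq1$, all Hodge classes on $A^m$ are algebraic.
\end{proposition}

\begin{proof}
A rational class in the complex span of the cycle classes lies in their rational span, so we may use complex coefficients. By \eqref{eq:MT}, the Hodge classes span the algebra of $\SO(W)$-invariants in $\ext^\bullet H^1(A^m,\CC)$. As representations of $\SO(W)$, we have $E_+\simeq W$ and $H^1(A^m,\CC)\simeq E_+^{\oplus2m}$. Let $v_1,\dots,v_g$ be a basis of $E_+$.

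Invariants in the exterior algebra lift to the tensor algebra. By Theorem~\ref{thm:weyl}, they are therefore generated by the invariants of degree $2$ together with the classes
\[
D(\psi_1,\dots,\psi_g)=\sum_{\tau\in S_g}\operatorname{sgn}(\tau)\,\psi_1(v_{\tau(1)})\wedge\dots\wedge\psi_g(v_{\tau(g)}),
\]
where the $\psi_k\colon E_+\to H^1(A^m,\CC)$ are equivariant linear maps. The invariants of degree $2$ are algebraic by the Lefschetz theorem on $(1,1)$-classes. The function $D$ is multilinear and symmetric, so its values lie in the span of the classes
\[
D(\psi,\dots,\psi)=g!\,(\ext^g\psi)(\Omega),\qquad\text{where }\Omega=v_1\wedge\dots\wedge v_g.
\]
Extend $\psi$ by zero on $E_-$ to an element of
\[
\Hom_{\SO(W)}\bigl(H^1(A,\CC),H^1(A^m,\CC)\bigr)=\Hom(A_\CC^m,A_\CC)\otimes\CC.
\]
On this space, $\psi\mapsto(\ext^g\psi)(\Omega)$ is a polynomial map. On the Zariski dense subset $\Hom(A_\CC^m,A_\CC)$, its values are pullbacks of $\Omega$, which are algebraic by Corollary~\ref{cor:weil}. The algebraic classes form a linear subspace, so all its values are algebraic.
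\end{proof}

\subsection{Isogeny classes}

Fix an abelian variety $B$ over $\Q$, and apply Lemma~\ref{lem:hilbert} to the family $A_a\times B$. For $a$ outside a thin set, the Galois image for $A_a\times B$ contains $\Gamma\times\{1\}$. Suppose that such an $A_a$ is geometrically isogenous to $B$. The isogeny is defined over a number field, so it induces an isomorphism of rational Tate modules that is equivariant for a subgroup of finite index in $\Gamma\times\{1\}$. That subgroup acts trivially on the Tate module of $B$, hence also on $V$. Then $\Gamma$ is finite, contradicting Theorem~\ref{thm:monodromy}.

So the parameters $a\in U(\Q)$ belonging to any one geometric isogeny class form a thin set. As $X$ has density $1$, finitely many such sets cannot cover it. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
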